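\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,cite}
\usepackage{hyperref}
\newcommand{\Mpl}{M_{\textrm{Pl}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm{fail}}}

\begin{document}

\begin{center}
{\LARGE Trans-Planckian Censorship from the Tunnelling Wavefunction:\\[1mm] Why the Hilltop Needs Four Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The tunnelling wavefunction has been proposed as the origin of the initial conditions demanded by the trans-Planckian censorship conjecture (TCC). We bound the probability that a universe nucleated on a hilltop obeys the TCC everywhere, keeping all inhomogeneous modes and allowing a steep top. For the slow-roll potential originally proposed, this probability is below $\exp(-10^8)$. For any weakly coupled single-field hilltop with a normalizable state, it is below $5/16$. It can tend to one as the Hubble scale is lowered if and only if there are at least four unstable fields. We give an $O(4)$-symmetric potential, with the observed scalar amplitude and tilt, for which inflation is not eternal and the TCC holds everywhere with probability above $99.5\%$ at a scale of $1$ TeV and above $99.998\%$ at $100$ GeV.
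\end{abstract}

\section{TCC Bounds and the Birth of the Universe}

The TCC \cite{TCC} forbids a mode that was once shorter than the Planck length from crossing the Hubble radius. In terms of the scale factor, it requires
\begin{equation}\label{TCC}
\dot a(t) < \Mpl\, a(t_i) \qquad \text{for all } t>t_i\,.
\end{equation}
Inflation must nevertheless last long enough to cover the observable universe. The two demands are compatible only for $V^{1/4}<3\times10^{-10}\Mpl$, and at such scales the initial position and velocity of the inflaton look extremely tuned \cite{TCC2}.

Brahma, Brandenberger and Yeom \cite{BBY} suggested that the tunnelling wavefunction \cite{Vilenkin} removes this tuning, because it favours nucleation at the highest point of the potential. For one homogeneous field on a slow-roll hilltop, they estimated a probability of order $10^{-1}$ for a suitable start.

Later work points the other way. Fanaras and Vilenkin \cite{FV} constructed the tunnelling state of one field near a maximum without assuming slow roll. They found that it is regular for tachyonic mass $m<2H$, and that the universe then inflates eternally. Rudelius \cite{Rudelius} had shown, in the overdamped stochastic approximation, that eternal inflation on a hilltop is avoided when $\sum_i m_i^2>9H^2$. Recently Guleryuz \cite{Guleryuz} formulated the TCC as a bound on a probability, either along one worldline or over a whole region. That analysis starts from a prescribed field value, is also overdamped, and treats several fields heuristically. To our knowledge, no model is known in which the tunnelling wavefunction yields a universe that obeys \eqref{TCC} everywhere with high probability.

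Here we determine which hilltops do so. Let there be $n$ unstable fields, growing like $a^{\lambda_i}$ near the top, and define
\begin{equation}
D:=\lambda_1+\dots+\lambda_n\,.
\end{equation}
The state is normalizable precisely when every $\lambda_i<1$. Let $\Pf$ be the probability that \eqref{TCC} is violated somewhere in the nucleated universe. Within the two standard approximations stated in Sec-2, we show the following.
\begin{itemize}
\item If $D<3$, then $\Pf$ has a positive lower bound that does not depend on the energy scale or on the potential away from the top. For $n\le3$ the bound is a universal constant, and for $n=1$ one has $\Pf>11/16$.
\item If $D>3$, which is possible exactly when $n\ge4$, inflation ends everywhere with probability one. Moreover, $\Pf$ lies between two explicit multiples of $(H/\Mpl)^{D-3}$.
\item The second case contains models with the observed scalar spectrum and $\Pf<2\times10^{-5}$.
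\end{itemize}

We set up the problem in the next section and explain in Sec-3 why the estimate of \cite{BBY} does not hold. In Sec-4 we find the late-time distribution of the fields in closed form, and in Sec-5 we use it to derive the bounds on $\Pf$. Sec-6 gives the explicit model, and we conclude in Sec-7.

\section{The Hilltop Potential with Several Fields}

Take $n$ canonical scalars minimally coupled to Einstein gravity. Let the potential have a non-degenerate global maximum at the origin,
\begin{equation}\label{V}
V=V_0-\frac12\sum_{i=1}^n m_i^2\varphi_i^2+\dots\,,\qquad
m_i^2=\lambda_i(\lambda_i+3)H^2\,,\qquad H^2:=\frac{V_0}{3\Mpl^2}\,,
\end{equation}
with $\lambda_i>0$. The universe nucleates at $t=0$ as a three-sphere and expands as $a=H^{-1}\cosh Ht$. At late times the growing solutions are
\begin{equation}\label{grow}
\varphi_i(t,x)\simeq\Phi_i(x)\,(aH)^{\lambda_i}\,,\qquad x\in S^3\,.
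\end{equation}
In slow roll, $\lambda_i\simeq|\eta_i|$, where $\eta_i=-\Mpl^2m_i^2/V_0$. The value $\lambda_i=1$ corresponds to $m_i=2H$. The strongest instance of \eqref{TCC} has $t_i=0$ and reads
\begin{equation}\label{TCCloc}
\dot a<\Mpl/H\,.
\end{equation}
We impose it on the local expansion at every comoving point. This is the ``region reading'' of \cite{Guleryuz}.

We make two approximations.
\begin{enumerate}
\item[(i)] \emph{Weak coupling.} The quadratic form \eqref{V} holds up to a field value $f$ much larger than the quantum spread, and $V\simeq V_0$ there. We therefore evaluate the wavefunction to quadratic order around the saddle point at the top. Since the background field is at rest, it does not mix with metric perturbations at this order.
\item[(ii)] \emph{Separate universes} \cite{deltaN}. The neighbourhood of each point $x$ follows the homogeneous solution that leaves the top as in \eqref{grow}. The same rule is used for waterfall transitions, for example in \cite{Halpern}.
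\end{enumerate}
Everything in Sec-4 and Sec-5 is derived from (i) and (ii). The errors of (ii) are estimated for our model in Sec-6.

\section{The Initial Condition Problem Revisited}

Consider first one slowly rolling homogeneous field, for which the tunnelling weight is $\exp(-24\pi^2\Mpl^4/V)$ \cite{Vilenkin}. Let $\varphi_*$ be the field value at which the pivot scale exits. On a quadratic hilltop,
\begin{equation}\label{obs}
A_s\simeq\left(\frac{H}{2\pi\lambda\varphi_*}\right)^2\,,\qquad 1-n_s\simeq2\lambda\,.
\end{equation}
We use $A_s=2.1\times10^{-9}$ and $n_s=0.965$ \cite{Planck}. The weight at $\varphi_*$, relative to the top, is then given by
\begin{equation}\label{ratio}
\ln\frac{\PP(\varphi_*)}{\PP(0)}\simeq-\frac{4\pi^2\lambda\varphi_*^2}{H^2}\simeq-\frac{2}{(1-n_s)A_s}\simeq-2.7\times10^{10}\,.
\end{equation}
In \cite{BBY} this exponent was neglected because $V$ changes by a tiny fraction between the two points. That fraction, however, is multiplied by the very large number $24\pi^2\Mpl^4/V_0$. The wavefunction actually puts the field within about $H/\sqrt\lambda$ of the top, and it takes roughly $700$ $e$-folds to reach $\varphi_*$ from there.

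A working model must therefore overcome two obstacles:
\begin{itemize}
\item The field must leave the top quickly. The curvature there has to be much larger than the curvature measured by the tilt.
\item The field must leave the top everywhere. If it rolls in different directions at different places, it can remain at the maximum in between, and the resulting defect inflates forever \cite{Topological}.
\end{itemize}
The first can be met by reshaping the unobservable part of the potential. The second depends on the inhomogeneous modes, and it is what fixes the number of fields.

\section{The Tunnelling Wavefunction on the Hilltop}

The fields are independent at quadratic order, so we drop the index $i$. Expand $\varphi$ in real orthonormal harmonics on the unit $S^3$. A mode $\varphi_L$ with Laplacian eigenvalue $-L(L+2)$ has the wavefunction
\begin{equation}\label{psi}
\psi_L\propto\exp\left(\frac{i a^3\dot u}{2u}\,\varphi_L^2\right),\qquad
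\ddot u+3\frac{\dot a}{a}\dot u+\left[\frac{L(L+2)}{a^2}-m^2\right]u=0\,.
\end{equation}
The solution regular at the Euclidean pole $Ht=i\pi/2$ is
\begin{equation}
u_L=(aH)^L\,{}_2F_1(L-\lambda,\,L+\lambda+3;\,L+2;\,z)\,,\qquad z=\tfrac12(1+i\sinh Ht)\,.
\end{equation}

We use the tunnelling state of \cite{FV}. The modes with $L\ge1$ are in the Euclidean vacuum, $u=u_L$, as in \cite{VY}. The homogeneous mode is regular at the pole $Ht=-i\pi/2$, where the tunnelling saddle closes, so it has $u=u_0^*$. This is the condition of vanishing initial velocity imposed in \cite{BBY}.

Complex conjugation sends $z\to1-z$. The conserved Wronskian can thus be read off from the singularity of ${}_2F_1$ at $z=1$:
\begin{equation}\label{w}
w_L:=a^3H^2\,\mathrm{Im}(u_L^*\dot u_L)=\frac{4^{L+1}\,\Gamma(L+2)^2}{\Gamma(L-\lambda)\,\Gamma(L+\lambda+3)}\,.
\end{equation}
It follows that
\begin{equation}\label{psi2}
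|\psi_L|^2\propto\exp\left(\mp\frac{w_L\,\varphi_L^2}{H^2|u_L|^2}\right),
\end{equation}
with the upper sign for $L\ge1$ and the lower sign for $L=0$. If $0<\lambda<1$, then $w_0<0$ and all other $w_L$ are positive, so every mode is normalizable. If $\lambda\ge1$, the mode $L=\lfloor\lambda\rfloor$ has $w_L\le0$ and is not. This recovers the condition $m<2H$ of \cite{FV}.\footnote{The sign pattern of $w_L$ is also known from the theory of de Sitter tachyons \cite{EM}.} From now on we take $0<\lambda_i<1$.

We now go beyond the individual modes and find the distribution of $\Phi(x)$. The large-$z$ form of ${}_2F_1$ gives
\begin{equation}
|u_L|\to2^{L-\lambda}\,\frac{\Gamma(L+2)\,\Gamma(2\lambda+3)}{\Gamma(L+\lambda+3)\,\Gamma(\lambda+2)}\,(aH)^\lambda\,.
\end{equation}
The state is thus squeezed onto the growing solution \eqref{grow}, and no choice of initial velocity remains to be made. By \eqref{psi2}, the variance of $\varphi_L$ is $H^2|u_L|^2/2|w_L|$. Using the duplication formula, the harmonic coefficients of $\Phi$ are independent centred Gaussians with
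\begin{equation}\label{var}
\langle\Phi_L^2\rangle=2\pi^2\sigma^2\,\frac{|(-\lambda)_L|}{(\lambda+3)_L}\,,\qquad
\sigma^2:=\frac{4^\lambda\,\Gamma(\lambda+\frac32)^2\,\Gamma(1-\lambda)}{\pi^3\lambda\,\Gamma(\lambda+3)}\,H^2\,,
\end{equation}
where $(b)_L$ is the rising factorial. The constant part of $\Phi$ has variance $\sigma^2$. For small $\lambda$ one finds $\sigma^2\to H^2/8\pi^2\lambda$, in agreement with \eqref{ratio}.

To sum over $L$, let $\gamma$ be the angle between $x,y\in S^3\subset\mathbb R^4$. We measure distances by
\begin{equation}
s:=\tfrac12|x-y|=\sin(\gamma/2)\,.
\end{equation}
For uniformly distributed $y$, the density of $s$ is $(16/\pi)s^2\sqrt{1-s^2}$. The standard integrals
\begin{equation}
I_k:=\int_0^\pi\sin^{2\lambda}(\gamma/2)\cos k\gamma\,\dd\gamma=I_0\,\frac{(-\lambda)_k}{(\lambda+1)_k}
\end{equation}
determine the expansion of $s^{2\lambda}$ in the orthonormal zonal functions $\sin[(L+1)\gamma]/\sin\gamma$. The $L$-th coefficient is
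\begin{equation}
\frac{I_L-I_{L+2}}{\pi}=\frac{2(2\lambda+1)I_0}{\pi(\lambda+1)(\lambda+2)}\,(L+1)\frac{(-\lambda)_L}{(\lambda+3)_L}\,.
\end{equation}
Let $1/c$ be the $L=0$ coefficient, which is the average of $s^{2\lambda}$ over the sphere. Then
\begin{equation}\label{zonal}
c\,s^{2\lambda}=\sum_{L\ge0}(L+1)\frac{(-\lambda)_L}{(\lambda+3)_L}\,\frac{\sin[(L+1)\gamma]}{\sin\gamma}\,.
\end{equation}
Since $s^2\le s^{2\lambda}\le1$ and the average of $s^2$ is $1/2$, we have $1<c<2$.

By the addition theorem, level $L$ contributes $\langle\Phi_L^2\rangle(L+1)\sin[(L+1)\gamma]/(2\pi^2\sin\gamma)$ to the two-point function. As $(-\lambda)_L<0$ for $L\ge1$, comparison with \eqref{zonal} gives
\begin{equation}\label{cov}
\langle\Phi(x)\Phi(y)\rangle=\sigma^2\left(2-c\,s^{2\lambda}\right),\qquad
\big\langle[\Phi(x)-\Phi(y)]^2\big\rangle=2c\,\sigma^2s^{2\lambda}\,.
\end{equation}
The tunnelling wavefunction therefore makes $\Phi$ a fractional Brownian field of Hurst index $\lambda$, and in particular a continuous one. The inhomogeneous modes carry exactly half of the variance at each point, for every $\lambda$. They can never be neglected against the homogeneous mode.

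\section{The Probability of Censorship}

At the point $x$, the solution \eqref{grow} leaves the box $|\varphi_i|\le\sigma_i$ when $\ln(aH)$ equals
\begin{equation}
N(x)=\min_i\frac1{\lambda_i}\ln\frac{\sigma_i}{|\Phi_i(x)|}\,.
\end{equation}
(If this is negative, the crossing is defined by extrapolating \eqref{grow} backwards.) For $0<h\le1/2$, let $E_h$ be the event that $N(x)\ge\ln(1/h)$ somewhere:
\begin{equation}\label{Eh}
E_h:\quad\text{there is an } x\in S^3 \text{ with } |\Phi_i(x)|\le\sigma_ih^{\lambda_i}\text{ for all } i\,.
\end{equation}

Let $N_c$ be the largest increase of $\ln\dot a$ between the boundary of the box and the end of inflation, over all growing homogeneous solutions. It is finite provided these solutions end inflation without approaching another critical point, which we assume for upper bounds on $\Pf$. Condition \eqref{TCCloc} fails if some point is still in the box at $aH=\Mpl/H$. It holds if $N(x)+N_c<\ln(\Mpl/H)$ everywhere. Hence
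\begin{equation}\label{sandwich}
\PP\big(E_{H/\Mpl}\big)\le\Pf\le\PP\big(E_{e^{-\Delta}}\big)\,,\qquad\Delta:=\ln\frac{\Mpl}{H}-N_c\,,
\end{equation}
where the upper bound is for $\Delta\ge\ln2$. We estimate $\PP(E_h)$ by chaining and by a second-moment argument. These are standard tools for Gaussian fields \cite{AT,BLX}, but we need explicit constants and so give the steps.

\paragraph{Upper bound.} Choose a maximal set of points on $S^3$ with mutual distances $s>h$. The caps of radius $h$ around them cover the sphere. The Euclidean balls of radius $h$ around them are disjoint and lie in the shell $1-h\le|y|\le1+h$. The number of caps is thus at most
\begin{equation}\label{caps}
\frac{(1+h)^4-(1-h)^4}{h^4}\le\frac{10}{h^3}\,.
\end{equation}

Fix one cap $C$ and one field. Let $T_0$ consist of the centre $x_C$. For $k\ge1$, let $T_k$ be a maximal subset of $C$ with mutual distances greater than $2^{-k}h$. Comparing volumes in $\mathbb R^4$ gives $|T_k|\le(1+2^{k+1})^4$, so that $\sqrt{2\ln|T_k|}\le k+3$.

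Link each point of $T_k$ to a point of $T_{k-1}$ at distance at most $2^{1-k}h$. By \eqref{cov}, the change of $\Phi$ along such a link has standard deviation at most $2\sigma h^\lambda q^{k-1}$, where $q:=2^{-\lambda}$. The largest of $M$ centred Gaussians with standard deviations at most $\tau$ has mean at most $\tau\sqrt{2\ln M}$, whatever their correlations. Summing over $k$ and using continuity,
\begin{equation}\label{chain}
\Big\langle\max_C\Phi-\Phi(x_C)\Big\rangle\le2\sigma h^\lambda\sum_{k\ge1}(k+3)q^{k-1}=B\sigma h^\lambda\,,\qquad B:=\frac{2(4-3q)}{(1-q)^2}\,.
\end{equation}
By symmetry, the mean of $\max_C\Phi-\min_C\Phi$ is at most $2B\sigma h^\lambda$.

Now hold the modes with $L\ge1$ fixed. For $|\Phi|\le\sigma h^\lambda$ to occur somewhere in $C$, the constant mode must fall in an interval of length $\max_C\Phi-\min_C\Phi+2\sigma h^\lambda$. That mode is independent of the others, and its probability density is at most $1/(\sqrt{2\pi}\sigma)$. Averaging over the other modes, the probability is at most $\sqrt{2/\pi}\,(1+B)h^\lambda$. We multiply over the independent fields and sum over the caps \eqref{caps} to obtain
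\begin{equation}\label{upper}
\PP(E_h)\le K\,h^{D-3}\,,\qquad K:=10\prod_{i=1}^n\sqrt{\frac2\pi}\,(1+B_i)\,.
\end{equation}

\paragraph{Lower bound.} Let $J$ be the fraction of the sphere on which all the inequalities \eqref{Eh} hold. Each $\Phi_i(x)$ has variance $2\sigma_i^2$, so
\begin{equation}
\langle J\rangle=\prod_i\mathrm{erf}\big(h^{\lambda_i}/2\big)\ge2^{-n}h^D\,.
\end{equation}
The correlation coefficient of $\Phi_i(x)$ and $\Phi_i(y)$ is $\rho=1-c_is^{2\lambda_i}/2>0$. Given $\Phi_i(x)$, the value $\Phi_i(y)$ is therefore Gaussian with variance
\begin{equation}
2\sigma_i^2(1-\rho^2)\ge2\sigma_i^2(1-\rho)\ge\sigma_i^2s^{2\lambda_i}\,.
\end{equation}
It obeys its inequality in \eqref{Eh} with conditional probability at most $\min\{1,(h/s)^{\lambda_i}\}$. Hence
\begin{equation}
\frac{\langle J^2\rangle}{\langle J\rangle}\le\frac{16}{\pi}\int_0^1s^2\min\{1,(h/s)^D\}\,\dd s\le\frac{16}{\pi}\times
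\begin{cases}h^D/(3-D)\,,&D<3\,,\\[1mm] Dh^3/[3(D-3)]\,,&D>3\,.\end{cases}
\end{equation}
The Cauchy--Schwarz inequality gives $\PP(E_h)\ge\langle J\rangle^2/\langle J^2\rangle$.

\paragraph{The threshold.} Inserting these estimates into \eqref{sandwich}, we arrive at our main result:
\begin{align}
D<3:&\qquad\Pf\ge\frac{\pi(3-D)}{2^{n+4}}\,,\label{main1}\\
D>3:&\qquad\frac{3\pi(D-3)}{2^{n+4}D}\left(\frac{H}{\Mpl}\right)^{D-3}\le\Pf\le K\left(\frac{e^{N_c}H}{\Mpl}\right)^{D-3}.\label{main2}
\end{align}
As $h\to0$, the events $E_h$ decrease to the event that all $\Phi_i$ vanish at a common point. At such a point inflation never ends. For $D<3$ this happens with at least the probability \eqref{main1}. For $D>3$ it has probability zero, by \eqref{upper}.

The threshold $D=3$ is the counterpart, beyond slow roll, of the criterion of \cite{Rudelius}. It is also the known condition for a fractional Brownian field to hit points \cite{BLX}. The tunnelling wavefunction adds the restriction $\lambda_i<1$, so that $D<n$. Thus $D>3$ needs at least four fields. Conversely, for any $n\ge4$, equal exponents with $3/n<\lambda<1$ give $\Pf\to0$ as $H/\Mpl\to0$ at fixed $N_c$.

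\paragraph{Two or three fields.} For $n\le2$, \eqref{main1} gives $\Pf\ge\pi/64$. For $n=3$ the bound degenerates only if all three $\lambda_i$ tend to one, and we treat this limit separately.

By \eqref{var}, the modes with $L\ge2$ contribute the variance $3(1-\lambda)/(\lambda+3)$ to $\Phi(x)/\sigma$. Their sum thus tends to zero in probability on any finite set. Its increments have smaller variance than those of $\Phi/\sigma$, so the same chaining, run over the whole sphere, shows that the convergence is uniform. The modes $L=0,1$ tend to a non-degenerate Gaussian affine map from $S^3$ to $\mathbb R^3$, which has a transverse zero with positive probability. Such a zero has local degree $\pm1$ and survives small continuous perturbations. Therefore $\Pf$ exceeds a positive universal constant for all $n\le3$.

\paragraph{One field.} Here we can do much better than \eqref{main1}. Let $\xi_0$ and the four components of $\xi$ be independent standard Gaussians, and set
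\begin{equation}
G(x)=\sigma\left(\sqrt{2-c/2}\;\xi_0+\sqrt{c/2}\;\xi\cdot x\right).
\end{equation}
Its covariance $\sigma^2(2-cs^2)$ equals \eqref{cov} at $s=0$ and is at least as large elsewhere. Slepian's inequality \cite{Slepian,AT} says that, of two centred Gaussian fields with equal variances, the one with the larger covariance is at least as likely to stay below a given level. So $\Phi$ is no more likely than $G$ to keep one sign.

The field $G$ keeps one sign when $y:=\xi_0/\sqrt{\xi_0^2+|\xi|^2}$ obeys $|y|\ge\sqrt c/2$. The variable $y$ has density $\frac34(1-y^2)$ on $[-1,1]$. Since $c>1$,
\begin{equation}\label{one}
1-\Pf\le1-\frac34\,c^{1/2}+\frac1{16}\,c^{3/2}<\frac5{16}\,.
\end{equation}
Most single-field universes thus contain an eternally inflating wall, whatever the potential does away from the top. This puts a probability on the conclusion of \cite{FV}.

The slow-roll model of \cite{BBY} fails even along a single worldline. The field at $x$ must reach $\varphi_*$ before $aH=\Mpl/H$, which requires $|\Phi(x)|>\varphi_*(H/\Mpl)^\lambda$. By \eqref{cov} and \eqref{obs}, the probability of this is at most
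\begin{equation}\label{BBYbound}
\exp\left[-\frac{\varphi_*^2}{4\sigma^2}\left(\frac{H}{\Mpl}\right)^{2\lambda}\right]
=\exp\left[-\frac{1+\mathcal O(\lambda)}{(1-n_s)A_s}\left(\frac{H}{\Mpl}\right)^{1-n_s}\right].
\end{equation}
Nucleosynthesis requires $H>10^{-44}\Mpl$, and \eqref{BBYbound} is then below $\exp(-10^8)$.

\section{Swampland and a Four-Field Model}

It remains to show that $D>3$ is compatible with the observed spectrum and with enough inflation. Take an $O(n)$-symmetric potential depending on $\chi:=|\varphi|$,
\begin{equation}\label{model}
V=V_0-H^2\left[3\int_0^\chi v\,\dd\chi'+\frac{v^2}{2}\right],\qquad
v(\chi):=(\lambda-\beta)f\tanh\frac\chi f+\beta\chi\,.
\end{equation}
By construction, $\dot\chi=Hv(\chi)$ solves $\ddot\chi+3H\dot\chi+V'=0$ exactly. For $\chi\ll f$, the potential is \eqref{V} with all exponents equal to $\lambda$. For $\chi\gg f$, it is a shifted inverted parabola with $\eta\simeq-\beta$. We choose
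\begin{equation}
\lambda=0.95\,,\qquad\beta=0.0175\,.
\end{equation}
The model is then the potential of \cite{BBY} with its flat top replaced by a steep $O(n)$-symmetric cap. As in \cite{BBY}, we end inflation by steepening the potential beyond the observable range. Before that point the fractional change of $V$ is of order $10^9H^2/\Mpl^2$, which is negligible.

By symmetry the duration of inflation depends only on $\chi$, so the angular fields do not source the curvature perturbation at linear order. To leading order in $\beta$,
\begin{equation}
A_s=\left(\frac{H}{2\pi v}\right)^2,\qquad n_s-1=-2v'\,.
\end{equation}
Let the pivot scale $0.05\,\mathrm{Mpc}^{-1}$ exit at $\chi_*=12f$. There $v=1.1425f$, so the observed amplitude fixes $f\simeq3040H$, and $n_s=0.965$. The present Hubble scale exits $5.4$ $e$-folds earlier, at $\chi\simeq6.1f$, where $v'-\beta\simeq2\times10^{-5}$. The cap therefore leaves the observable spectrum essentially unchanged.

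Next we bound $N_c$. Equation \eqref{var} gives $\sigma\simeq0.85H$, and $\chi\ge\sigma$ on the boundary of the box. Since $v\ge\lambda f\tanh(\chi/f)$, the number of $e$-folds from the box to the pivot is at most
\begin{equation}
\frac1\lambda\ln\frac{\sinh(\chi_*/f)}{\sinh(\sigma/f)}\le\frac1\lambda\left(12+\ln\frac f{2\sigma}\right)<20.6\,.
\end{equation}
Write $\ell:=\ln(V_0^{1/4}/\mathrm{TeV})$. For prompt reheating and a standard later history, the pivot exits $N_*\le26+\ell$ $e$-folds before the end \cite{Planck}. A slower, matter-like reheating only reduces $N_*$. Since $\ln(\Mpl/H)=71.4-2\ell$, we get $\Delta\ge24.8-3\ell$.

We use $\Delta=24-3\ell$, which leaves $0.8$ $e$-folds for the errors of approximation (ii). These are much smaller. The field in a Hubble patch differs from \eqref{grow} by short modes whose amplitude is of order $H$. Even the largest such deviation among $(\Mpl/H)^3$ patches is only about $\sqrt{6\ln(\Mpl/H)}\simeq21$ standard deviations. At $\chi\sim f$ this shifts the timing by about $10^{-2}$ $e$-folds. The later noise contributes about $\sqrt{6A_s}\,\ln(\Mpl/H)\simeq10^{-2}$ $e$-folds \cite{Guleryuz}.

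For $\lambda=0.95$ we have $B=21.03$ and $\sqrt{2/\pi}\,(1+B)<17.6$. Then \eqref{upper} gives
\begin{equation}\label{final}
\Pf\le10\,(17.6)^n\exp\big[-(0.95\,n-3)(24-3\ell)\big]\,,
\end{equation}
with the following values.
\begin{center}
\begin{tabular}{ccc}
\hline
$n$ & $V_0^{1/4}$ & upper bound on $\Pf$\\
\hline
4 & $1$ TeV & $5\times10^{-3}$\\
4 & $100$ GeV & $2\times10^{-5}$\\
8 & $100$ TeV & $5\times10^{-10}$\\
\hline
\end{tabular}
\end{center}

Inflation also lasts long enough. Because $v\le\lambda\chi$, the present Hubble scale exits at $aH\ge(6f/|\Phi(x)|)^{1/\lambda}$. In the cases listed, $|\Phi(x)|<10H$ at our location except with probability below $10^{-10}$. Then $aH>2\times10^3$ at exit, and the background curvature today obeys $|\Omega_K|<10^{-6}$.

If the TCC is imposed only along one worldline, \eqref{upper} is replaced by $\prod_i\mathrm{erf}(h^{\lambda_i}/2)\le h^D$. With that weaker reading, the cap \eqref{model} already works for one field. The additional fields are needed for the conjecture as it is stated, which concerns every mode.

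The refined de Sitter conjecture \cite{dS} asks for $\Mpl^2V''/V\le-c'$ at a maximum, with $c'$ of order one. Our hilltop has $\Mpl^2V''/V=-\lambda(\lambda+3)/3\simeq-1.25$, compared with $-0.02$ in \cite{BBY}. For four symmetric fields, the whole window $3/4<\lambda<1$ reads
\begin{equation}
\frac{15}{16}<-\Mpl^2\,\frac{V''}{V}<\frac43\,.
\end{equation}
A normalizable tunnelling state and $D>3$ thus force an order-one curvature at the top, as that conjecture demands. On the observable part of the potential, the radial curvature remains small.

\section{Conclusion}

The tunnelling wavefunction can supply the initial conditions required by the TCC, but not with the single slow-roll field for which this was first proposed. Normalizability limits each growth exponent to less than one, while leaving the top everywhere needs their sum to reach the dimension of space. With four or more fields both conditions can be met. The probability of a violation then falls as $(H/\Mpl)^{D-3}$, and it is below $2\times10^{-5}$ in an explicit model with the observed amplitude and tilt.

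These results rely on approximations (i) and (ii) and on the tunnelling prescription of \cite{VY,FV}, whose path-integral basis has been disputed \cite{FLT}. We have not treated degenerate maxima or the borderline $D=3$. Nor have we treated maxima with some $m_i\ge2H$, where there is no normalizable state at the top and other saddle points must be considered \cite{FV}. Finally, the potential \eqref{model} is an existence example. Its cap and its exit are not derived from a fundamental theory, and a complete model must also describe reheating and the later fate of the angular fields.

\end{document}
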